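\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\hfill$\Box$\end{remark}}
\newenvironment{prf}{\noindent{\it Proof:}\ }{\hfill$\Box$\medskip}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\fg}{\mathfrak{g}}
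\newcommand{\og}{\mathring{\mathfrak{g}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ttop}{\tau^{\mathrm{top}}}

\begin{document}

\title{$p$-adic Fredholm determinants and topological solutions of Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cafasso and Wu expressed the topological tau function of every untwisted Drinfeld--Sokolov hierarchy through a formal Fredholm determinant. We show that this determinant converges at every prime $p$, and we find its exact radius of convergence whenever $p\nmid 2h$, where $h$ is the Coxeter number. The radius is $p^{1/(p-1)}$ if $p\nmid h+1$ and $p^{-p/((p-1)(p-2))}$ if $p\mid h+1$. Modulo any integer prime to $h(h+1)$, one explicit finite Toeplitz determinant gives the tau function in all genera at once. Convergence and congruences also hold for a family of similarity solutions of every affine type, twisted types included.
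\end{abstract}

\tableofcontents

\section{Introduction}

In 1991 Witten \cite{Wi} predicted that the intersection numbers of $\psi$-classes on $\overline{\mathcal M}_{g,n}$ are generated by the logarithm of a tau function of the KdV hierarchy, the one that solves the string equation. Kontsevich \cite{Ko} proved this. KdV is the case $A_1^{(1)}$ of the hierarchies that Drinfeld and Sokolov \cite{DS} attached to affine Kac--Moody algebras. For each untwisted algebra, with Coxeter number $h$, the string equation
\begin{equation}\label{string}
\bigg(\sum_{j}\frac{j+h}{h}\,t_{j+h}\frac{\p}{\p t_j}-\frac{\p}{\p t_1}+\frac1{2h}\sum_{i+j=h}ij\,t_it_j\bigg)\tau=0
\end{equation}
singles out a tau function $\ttop$, called topological. It generates the $r$-spin numbers in type $A$ \cite{FSZ}, the Fan--Jarvis--Ruan--Witten invariants in types $D$ and $E$ \cite{FJR}, and their invariant sectors in the remaining types \cite{LRZ}.

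Cafasso and Wu \cite[Theorem 4.1]{CW} gave one formula for all these functions:
\begin{equation}\label{CW}
\log\ttop=\kappa\log\det\big(\Id-H(J)\widetilde H(J^{-1})\big),\qquad J=g(\bt;z)^{-1}\gm(z).
\end{equation}
Here $H$ and $\widetilde H$ are block Hankel matrices, $g$ is the loop that generates the flows, and $\gm$ solves a reduced string equation, which generalizes the conditions of Kac and Schwarz \cite{KS}. We insert a parameter $\ep$ so that $\gm=\sum\gm_k\ep^k$ and $\ttop=\sum\tau_k\ep^k$, where $\tau_k$ has degree $k(h+1)$ in the times. Formula \eqref{CW} is an identity of formal series. A finite section of the determinant is known to reproduce it only up to a finite order \cite[Proposition 4.2]{CW}, and over $\C$ the series $\gm$ diverges.

Later work produced other formal expressions: an expansion in generalized Schur polynomials \cite{CDY}, formulas for the multi-point functions \cite{BDY}, and an algorithm based on the tau cover \cite{LWZ}. On the arithmetic side, Dubrovin, Yang and Zagier \cite{DYZ} proved algebraicity and integrality results for the one-point invariants of types $A$, $D$ and $E_6$. Xu and Zhu \cite{XZ} and Xu and Yi \cite{XY} constructed Frobenius structures on the Bessel and Airy connections of a simple group, the latter for $p>h$. These control the convergence of solutions at regular points, whereas $\gm$ is the formal solution of the Airy connection at its irregular point. The use of $p$-adic tau functions goes back to Anderson \cite{An}.

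Our aim is to turn \eqref{CW} into an identity between convergent quantities and to find where it holds. Theorem \ref{main} contains three statements, valid for every untwisted type.
\begin{itemize}
\item[(i)] At every prime $p$, and for $p$-integral $g$, the right-hand side of \eqref{CW} is given by the Fredholm determinant of a compact operator when $|\ep|_p$ is small. If $p\nmid2h$, the exact radius of convergence of the kernel and of $\ttop$ is
\[
p^{\frac1{p-1}}\quad\text{if }p\nmid h+1,\qquad\qquad p^{-\frac{p}{(p-1)(p-2)}}\quad\text{if }p\mid h+1 .
\]
\item[(ii)] Away from the primes dividing $h(h+1)$, the coefficient $\gm_k$ is divisible by $k!$, up to a fixed power of $\mathrm{lcm}(1,\dots,k)$.
\item[(iii)] Modulo any $M$ prime to $h(h+1)$, the loop $\gm$ is an explicit finite product and \eqref{CW} reduces to a single finite Toeplitz determinant, to all orders in $\ep$.
\end{itemize}
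At the primes dividing $2h$ we prove only that the radius is positive; we do not determine it. In type $A_1$ the assertions about $\gm$ can be read from the classical expansion of the Airy function. Our proofs use no explicit formula of that kind.

Several tools are borrowed. The identity \eqref{backlund} is the B\"acklund transformation of Noumi and Yamada \cite{NY} (see also \cite{LWZ}). The product and the congruence that we derive from it are modelled on the localization of equivariant Schubert classes \cite{Bi}. The estimates rest on a bound of Dwork and Robba \cite{DR} and on transfer to a regular singular point in the manner of Christol and Dwork \cite{CD}.

The paper is organized as follows.
\begin{itemize}
\item Section 2 treats block Toeplitz determinants over a ring and over $\C_p$, and recalls the Dwork--Robba bound.
\item Section 3 places the reduced string equation in a family on which the affine Weyl group acts. Its main result is the estimate of Theorem \ref{estimate}.
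\item Section 4 contains Theorem \ref{main} and its proof, followed by the extension to twisted algebras.
\item Section 5 gives examples.
\end{itemize}

\section{Toeplitz operators and $p$-adic norms}

For a prime $p$, let $\cO_p$ be the ring of integers of $\C_p$, let $v$ be the valuation with $v(p)=1$, and let $|\cdot|=p^{-v}$. We fix an embedding of $\overline\Q$ in $\C_p$. The norm of a matrix or a polynomial is the largest absolute value of its entries or coefficients, and $\|\sum a_kx^k\|_\vr=\sup|a_k|\vr^k$. We put
\begin{equation}\label{omega}
\om=p^{-1/(p-1)},\qquad\text{so that}\qquad \om^k\le|k!|\le pk\,\om^k\quad(k\ge1).
\end{equation}

\subsection{The Szeg\H o--Widom constant over a ring}

To a matrix loop $\varphi=\sum\varphi_kz^k$ one attaches the block matrices
\[
T(\varphi)=(\varphi_{a-b}),\qquad H(\varphi)=(\varphi_{a+b+1}),\qquad\widetilde H(\varphi)=(\varphi_{-a-b-1})\qquad(a,b\ge0)
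\]
and the determinants $D_N(\varphi)=\det(\varphi_{a-b})_{0\le a,b\le N}$. Let $\mathcal B$ be a commutative ring, and take
\[
g\in SL_n(\mathcal B[[z]]),\qquad\gm=\Id+O(\ep)\in SL_n(\mathcal B[z^{-1}][[\ep]]),\qquad J=g^{-1}\gm .
\]
The matrix $K=H(J)\widetilde H(J^{-1})$ satisfies $\Id-K=T(J)T(J^{-1})$. Modulo any power of $\ep$ it has finitely many nonzero columns. Hence the Szeg\H o--Widom constant
\[
Z(J)=\det(\Id-K)\in1+\ep\mathcal B[[\ep]]
\]
is well defined, and it commutes with ring homomorphisms. The next lemma is a version of a formula of Widom \cite{Wid}.

\begin{lem}\label{finite}
If $\gm^{-1}$ is a polynomial of degree at most $N+1$ in $z^{-1}$, then $Z(J)=D_N(J)$.
\end{lem}
\begin{prf}
The operators act on the space $H_+$ of vector power series in $z$. We have $\Id-K=Y\,T(g)$ with $Y=T(J)T(\gm^{-1})$. On $z^{N+1}H_+$ the operator $Y$ is multiplication by $g^{-1}$. So $Y$ and $T(g)$ preserve this subspace, and their product is the identity on it. Thus $Z(J)$ is the product of their determinants on $H_+/z^{N+1}H_+$. Since $T(\gm^{-1})$ preserves the polynomials of degree at most $N$, this product is $D_N(J)D_N(\gm^{-1})D_N(g)$. The last two matrices are block triangular with diagonal blocks of determinant $1$.
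\end{prf}

\begin{lem}\label{compact}
Let $\mathcal B=\C_p$ and let $g$ have coefficients in $\cO_p$. Suppose that the coefficient of $\ep^k$ in $\gm^{\pm1}$ has degree at most $bk$ in $z^{-1}$ and norm at most $C\vr^{-k}$. Then for $|\ep|<\vr$ the matrix $K$ is a compact operator on row vectors tending to zero, and the series $Z(J)$ converges to its Fredholm determinant. For $\vr'<\vr$, the norm $\|Z(J)\|_{\vr'}$ is bounded in terms of $n$, $b$, $C$ and $\vr'/\vr$.
\end{lem}
\begin{prf}
In the norm $\|\cdot\|_{\vr'}$ on series in $\ep$, every $J_a$ is bounded by $C$, and $(J^{-1})_{-a}$ is bounded by $C(\vr'/\vr)^{a/b}$. So the $a$-th block column of $K$ is bounded by $C^2(\vr'/\vr)^{a/b}$. This is the compactness criterion of Serre \cite{Se}. The expansion of $\det(\Id-K)$ in principal minors converges in this norm, and it is bounded by $\prod_{a\ge0}\max(1,C^2(\vr'/\vr)^{a/b})^n$.
\end{prf}

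\subsection{The Dwork--Robba bound}

Let $\vr\in p^\Q$, and let $\mathcal F_\vr$ be the fraction field of the ring of Laurent series in $x$ that converge on $|x|=\vr$. The norm $\|\cdot\|_\vr$ is multiplicative, and $\|u^{(m)}/m!\|_\vr\le\vr^{-m}\|u\|_\vr$ for $u\in\mathcal F_\vr$. We include the short proof of the following case of \cite{DR}.

\begin{lem}\label{DRlem}
Let $\nabla=\p_x-G$ with $\|G\|_\vr\le\vr^{-1}$, and suppose that $\nabla\Phi=0$ for some $\Phi\in GL_n(\mathcal F_\vr)$. Then for $m\ge1$ the operator $\nabla^m/m!$ on $\mathcal F_\vr^n$ has norm at most $m^{n-1}\vr^{-m}$.
\end{lem}
\begin{prf}
Rescale so that $\vr=1$. Let $U\subset\mathcal F_1$ be a $\C_p$-subspace of dimension at most $n$. We claim that $u^{(m)}/m!=L_mu$ on $U$ for some operator $L_m$ of order less than $n$, with coefficients bounded by $\max(1,m)^{n-1}$. For $U=0$ take $L_m=0$. Otherwise choose $0\ne u_1\in U$, and let $\widetilde L_j$ be the operators given by induction for the space $\{(u/u_1)':u\in U\}$. By the Leibniz rule we may take
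\[
L_m=\frac{u_1^{(m)}}{m!\,u_1}+\sum_{j=1}^m\frac{u_1^{(m-j)}}{(m-j)!}\,\frac1j\,\widetilde L_{j-1}\circ\p_x\circ u_1^{-1},
\]
and the bound follows from $|1/j|\le m$.

Now $\nabla^m\Id=\Phi\,(\Phi^{-1})^{(m)}$. Apply the claim to the span of the entries of one column of $\Phi^{-1}$. It expresses the corresponding column of $\nabla^m\Id/m!$ through those of the $\nabla^j\Id$ with $j<n$, which have norm at most $1$. This proves the bound on constant vectors, and the Leibniz rule extends it to all vectors.
\end{prf}

\section{String equation and the affine Weyl group}

\subsection{Review of affine Kac--Moody algebras}

We follow \cite[Chapters 6--8 and 14]{Kac}. Let $\fg$ be affine of type $X_N^{(r)}$, with Cartan matrix $(a_{ij})_{0\le i,j\le\ell}$, labels $k_i$, dual labels $k_i^\vee$ and Coxeter number $h=\sum k_i$. Let $\og$ be the simple algebra of type $X_N$. Modulo its center, $\fg$ is the subalgebra of $\og[z,z^{-1}]$ generated by
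\[
e_i=z^{\delta_{i0}}E_i,\qquad f_i=z^{-\delta_{i0}}F_i\qquad(0\le i\le\ell),
\]
where the $E_i,F_i$ are built from a Chevalley basis as in \cite[\S8.3]{Kac} and the vertices are numbered so that $k_0=1$. Put $H_i=[E_i,F_i]$. Let $\fh$ and $Q^\vee$ be the complex and the integer span of $H_1,\dots,H_\ell$, and let $Q^\vee_p=Q^\vee\otimes\Z_p$.

Fix a nontrivial irreducible $\og$-module $V$ of dimension $n$, with a weight basis of an admissible lattice. The matrices $E_i^m/m!$ and $F_i^m/m!$ then have entries that are algebraic integers, and ordinary integers if $r=1$. We set $1/\kappa=\Tr(E_0F_0)$, a positive integer.

Define $\rho\in\fh$ by $\al_i(\rho)=1$ for $i\ge1$, and put $d=hz\p_z+\rho$. The eigenvalues of $\ad d$ give the principal degree on $\End(V)[z,z^{-1}]$. A homogeneous element is determined by its degree and its value at $z=1$, and it has the same norm as this value. Let
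\[
\Ld=\sum_{i=0}^\ell e_i,\qquad A=\Ld|_{z=1}.
\]
The element $A$ is regular semisimple in $\og$. Let $\eta$ be a primitive $rh$-th root of unity. The automorphism $\sigma$ of $\og$ given by $E_i\mapsto\eta E_i$, $F_i\mapsto\eta^{-1}F_i$ has order $rh$ and fixed subalgebra $\fh$.

\begin{lem}\label{units}
If $p\nmid rh$, the nonzero eigenvalues of $\ad A$ on $\og$ are $p$-adic units.
\end{lem}
\begin{prf}
The element $A^*=\sum k_i^\vee F_i$ commutes with $A$. Given an eigenvalue $a\ne0$ of $\ad A$, take a common eigenvector $b$ of $\ad A$ and $\ad A^*$, with eigenvalues $a$ and $a^*$. Both are algebraic integers. The vectors $\sigma^jb$ have distinct $\ad A$-eigenvalues, so their sum is a nonzero element of $\fh$. Hence $aa^*$ is an eigenvalue of the operator $\ad A\,\ad A^*$ on $\fh$, which is $y\mapsto\sum_{i=0}^\ell k_i^\vee\al_i(y)H_i$.

The principal minor of $(a_{ij})$ omitting the vertex $j$ is $\Delta_j=\Delta_0k_jk_j^\vee/k_0^\vee$, because the adjugate matrix has rank one. By the Cauchy--Binet formula our operator has determinant
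\[
\sum_j\Delta_j\prod_{i\ne j}k_i^\vee=h\,\Delta_0\,k_1^\vee\cdots k_\ell^\vee .
\]
The tables of affine diagrams show that every prime factor of this number divides $rh$. So $aa^*$, and therefore $a$, is a unit.
\end{prf}

\subsection{The reduced string equation with a parameter}

For $\chi\in\fh$ consider the equation
\begin{equation}\label{Gamma}
\Gm^{-1}(d-\Ld)\Gm=d+\chi-\Ld,\qquad\Gm=\Id+\sum_{k\ge1}\Gm_k,\quad\deg\Gm_k=-k .
\end{equation}
The affine Weyl group $W$ acts on the elements $\ld=d+\chi$ by $s_i\ld=\ld-\al_i(\ld)H_i$. The null root $\delta$ takes the value $h$ on them. For $i\ge1$ and $m\in\Z$ the root $\al_i+rm\delta$ is real, and its coroot is $H_i$ modulo the center. Consequently $W$ contains the translations by $rhQ^\vee$. We write $\Gm(\chi)$ or $\Gm[\ld]$ for the solution of \eqref{Gamma}.

\begin{prp}\label{exist}
Equation \eqref{Gamma} has a unique solution, and $\Gm_k(\chi)$ is a polynomial of degree at most $2k$ in $\chi$. The series $\log\Gm$ lies in the completion of $\fg_{<0}$. Moreover
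\begin{equation}\label{backlund}
\Gm[s_i\ld]=\Gm[\ld]\exp\big(\al_i(\ld)f_i\big).
\end{equation}
\end{prp}
\begin{prf}
The equation reads $[\Ld,\Gm_{k+1}]=-\Gm_k(k+\chi)$. Since $A$ is semisimple, a homogeneous element splits as $X=X^\circ+X^\perp$ along the kernel and the image of $\ad\Ld$. If $\chi=\sum c_iH_i$, then $\chi=[\Ld,\sum c_if_i]$, so $X^\circ\chi$ lies in the image. The equation is therefore equivalent to
\[
k\,\Gm_k^\circ=-(\Gm_k^\perp\chi)^\circ,\qquad[\Ld,\Gm_{k+1}^\perp]=-\big(\Gm_k(k+\chi)\big)^\perp .
\]
This gives existence, uniqueness and the degree bound.

A computation in $\mathfrak{sl}_2$ gives $e^{-af_i}(\ld-\Ld)e^{af_i}=s_i\ld-\Ld$ for $a=\al_i(\ld)$, and \eqref{backlund} follows by uniqueness. Since $\Gm[d]=\Id$, the assertion about $\log\Gm$ holds for $\chi\in rhQ^\vee$. This set is Zariski dense, so it holds for all $\chi$.
\end{prf}

For $w=s_{i_L}\cdots s_{i_1}$, iteration of \eqref{backlund} gives $\Gm[w\ld]=\Gm[\ld]\,C_w(\ld)$, where
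\begin{equation}\label{product}
C_w(\ld)=e^{\beta_1(\ld)f_{i_1}}\cdots e^{\beta_L(\ld)f_{i_L}},\qquad\beta_j=s_{i_1}\cdots s_{i_{j-1}}\al_{i_j}.
\end{equation}
In particular, for $\chi\in rhQ^\vee$ the loops $\Gm(\chi)^{\pm1}$ are polynomials in $z^{-1}$ with integral coefficients.

\begin{prp}\label{lipschitz}
Let $p\nmid rh$ and $\chi,\chi'\in Q_p^\vee$. Then $\Gm(\chi)$ has coefficients in $\cO_p$. If $\chi\equiv\chi'$ modulo $p^aQ_p^\vee$, then $\Gm(\chi)\equiv\Gm(\chi')$ modulo $p^a$.
\end{prp}
\begin{prf}
The lattice $rhQ^\vee$ is dense in $Q_p^\vee$. So the first assertion is clear, and for the second it suffices to take $\ld\in Wd$ and translate it by $\pm p^arhH_i$.

Let $\beta=w^{-1}\al_j$ be a real root. From $ws_\beta=s_jw$ we get
\[
\Gm[s_\beta\ld]\,C_w(s_\beta\ld)=\Gm[\ld]\,C_w(\ld)\,e^{\beta(\ld)f_j}.
\]
The matrix $C_w(\ld)^{\pm1}$ is a polynomial with integral coefficients in the integers $\al_0(\ld),\dots,\al_\ell(\ld)$, and $s_\beta$ changes these by multiples of $\beta(\ld)$. Hence $\Gm[s_\beta\ld]\equiv\Gm[\ld]$ modulo $\beta(\ld)$.

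Choose $m$ such that $\beta=\al_i+rm\delta$ satisfies $\beta(\ld)\equiv0$ modulo $p^a$. The reflections in $\beta$ and in $\beta\pm rp^a\delta$, applied successively, preserve $\Gm$ modulo $p^a$. Their product is the required translation.
\end{prf}

\subsection{A $p$-adic estimate}

\begin{thm}\label{estimate}
There is a constant $c$, depending only on $\fg$ and $V$, with the following property. For all $p\nmid rh$, $\chi\in Q_p^\vee$ and $k\ge1$, the component of degree $-k$ of $\Gm(\chi)^{\pm1}$ has norm at most $(pk)^c\om^k$.
\end{thm}
\begin{prf}
By continuity we may assume $\chi\in rhQ^\vee$. Set $z=1$ and regard $\Gm=\sum\Gm_k\zeta^{-k}$ as a polynomial in $\zeta^{-1}$. Then \eqref{Gamma} becomes
\begin{equation}\label{zeta}
\Gm^{-1}(\p_\zeta-A)\Gm=\nabla,\qquad\nabla:=\p_\zeta-A+\chi/\zeta .
\end{equation}

\emph{Step 1: the operator $\nabla$.} For $\vr<\om$ it has the fundamental matrix $\Gm^{-1}e^{\zeta A}$ over $\mathcal F_\vr$. Apply Lemma \ref{DRlem} and let $\vr$ tend to $\om$. The coefficient of $\zeta^{-k}$ in $\nabla^m\Id/m!$ is then bounded by
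\begin{equation}\label{step1}
\max(1,m)^{n-1}\om^{k-m}.
\end{equation}

\emph{Step 2: the resolvent $\cM=\Gm^{-1}A\Gm=\sum\cM_k\zeta^{-k}$.} Let $\sA=\ad A$ and $\sX=\ad\chi$ act on $\og$, with the norm given by a Chevalley basis, and let $n'=\dim\og$. If $\sA b=ab$, then \eqref{zeta} shows that the coefficients of $\Gm^{-1}b\,\Gm=\sum y_k\zeta^{-k}$ satisfy $(\sA-a)y_{k+1}=(\sX-k)y_k$. Therefore the finite sum
\[
\phi_b=\sum_k\frac{y_k\,(x+a)^{k+\mu}}{(\mu+1)\cdots(\mu+k)}
\]
is annihilated by $\nabla_\mu=\p_x-(x+\sA)^{-1}(\mu+\sX)$. Take $\mu=-p^N$ with $N$ large. Then $\phi_b$ is a rational function whose only pole is at $-a$, with leading coefficient $b$. As $b$ runs over an eigenbasis, the $\phi_b$ form a fundamental matrix. Also $\|(x+\sA)^{-1}\|_1\le1$. Apply Lemma \ref{DRlem} with $\vr=1$ and let $N\to\infty$, so that $\mu\to0$. We obtain
\begin{equation}\label{step2}
\|\nabla_0^m/m!\|_1\le m^{n'-1}.
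\end{equation}

Put $\mathcal D=x\nabla_0$, and let $P_a$ be the spectral projectors of $\sA$. By Lemma \ref{units}, the matrix $x(x+\sA)^{-1}=\sum_a\frac{x}{x+a}P_a$ has no pole in $|x|<1$. On $x^j\og[[x]]/x^{j+1}\og[[x]]$ the operator $\mathcal D$ acts as $j-P_0\sX$. Since $\sX$ is a commutator with $\sA$, we have $P_0\sX P_0=0$, and so $(P_0\sX)^2=0$. Thus, for $P(t)=\binom{t-1}{k}^2$, the operator $P(\mathcal D)$ maps $x\og[[x]]$ into $x^{k+1}\og[[x]]$.

The polynomial $\phi=\sum\cM_jx^j/j!$ is $\phi_A$ for $\mu=0$. It satisfies $\mathcal D\phi=0$ and $\phi(0)=A$. As $P(0)=1$, it follows that
\[
\phi\equiv P(\mathcal D)A\pmod{x^{k+1}}.
\]
Now $P(\mathcal D)$ is an integer combination of the operators $\binom{\mathcal D}{m}=x^m\nabla_0^m/m!$ with $m\le2k$. So $P(\mathcal D)A$ is a rational vector without poles in $|x|<1$, and by \eqref{step2} its norm is at most $(2k)^{n'-1}$. The same bound holds for its Taylor coefficients, whence
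\begin{equation}\label{resolvent}
|\cM_k|\le(2k)^{n'-1}|k!|\le(2k)^{n'-1}pk\,\om^k .
\end{equation}

\emph{Step 3: the loop $\Gm$.} By \eqref{zeta}, the operators $\nabla$ and $\cM$ commute, and their sum is $\Gm^{-1}\circ\p_\zeta\circ\Gm$. Hence
\[
\frac{\Gm^{-1}\Gm^{(j)}}{j!}=\sum_{i=0}^j\frac{\cM^i}{i!}\,\frac{\nabla^{j-i}\Id}{(j-i)!}.
\]
By the Cayley--Hamilton theorem, each $\cM^i$ is an integral combination of $\Id,\cM,\dots,\cM^{n-1}$. Using \eqref{omega}, \eqref{step1} and \eqref{resolvent}, we see that for $j\le k$ the coefficient of $\zeta^{-k-j}$ on the left is bounded by $(pk)^c\om^{k+j}\om^{-j}$, for a suitable $c$. Finally $(-1)^k\Gm_k$ is the constant term of
\[
\Gm^{-1}\frac{(\zeta^2\p_\zeta)^k}{k!}\Gm=\sum_{j=1}^k\binom{k-1}{j-1}\zeta^{k+j}\,\frac{\Gm^{-1}\Gm^{(j)}}{j!}.
\]
This proves the bound for $\Gm$. Since $\det\Gm=1$, the inverse is the adjugate matrix, and it obeys the same bound with a larger $c$.
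\end{prf}

\section{Topological solutions of Drinfeld--Sokolov hierarchies}

Let the $\Ld_j$, indexed by the positive exponents, be a homogeneous basis of the positive part of the principal Heisenberg subalgebra. We take $\Ld_{1+rhm}=z^{rm}\Ld$ and put $g(\bt;z)=\exp\sum t_j\Ld_j$. Let $|0\rangle$ be the highest vector of the integrable $\fg$-module attached to the vertex $0$. For $\log\gm$ in the completion of $\fg_{<0}$, the associated tau function \cite{HM} satisfies
\begin{equation}\label{vev}
\tau=\langle0|g^{-1}\gm|0\rangle,\qquad\tau^{1/\kappa}=Z(g^{-1}\gm).
\end{equation}
The second equality is a form of \cite[Theorems 2.10 and 3.5, Remark 3.6]{CW}. Indeed, $Z$ is the vacuum expectation value in the Fock space of $V[z,z^{-1}]$, and the vacuum generates the integrable module with $1/\kappa$ times the weight of $|0\rangle$.

A \emph{$p$-integral point} is a choice of times $t_j\in\C_p$ for which $g$ has coefficients in $\cO_p$. For a polynomial $f(\bt)$ we let $\|f\|_p$ be the supremum of $|f|$ over these points.

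\subsection{The determinant formula at all primes}

Until Section \ref{twisted}, $\fg$ is untwisted. We take for $V$ the standard module in the classical types, and the module of dimension $7,26,27,56,248$ in types $G_2,F_4,E_6,E_7,E_8$. Then $1/\kappa$ is $1$ or $2$ in the classical types and $2,6,6,12,60$ in the others. Its prime factors divide $h$. Define
\begin{equation}\label{gamma}
\gm=\sum_{k\ge0}\gm_k\ep^k,\qquad\gm_k=\Big(\frac{h+1}{hz}\Big)^k\,\Gm_k\Big(-\frac{\rho}{h+1}\Big).
\end{equation}
The substitution in \eqref{gamma} is multiplicative and multiplies principal degrees by $h+1$. It therefore turns \eqref{Gamma} into
\begin{equation}\label{reduced}
\gm^{-1}\Big(\ep^{-1}\Ld-\p_z-\frac{\rho}{hz}\Big)\gm=\ep^{-1}\Ld-\p_z .
\end{equation}
For $\ep=1$ this is the reduced string equation of \cite{CW}. By \cite[Theorems 3.11 and 4.1]{CW}, the function \eqref{vev} attached to this $\gm$ is $\ttop=\sum\tau_k\ep^k$. Other normalizations of the generators only rescale $\ep$ and the times.

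Put $R=\Z[1/(h(h+1))]$. Let $\cS$ be the $R$-algebra generated by the entries of the Taylor coefficients of $g$. It is a graded ring of polynomials in $\bt$, and each graded piece is a free $R$-module of finite rank. In type $A$ it is generated by the elementary Schur polynomials.

Write the translation by $2h\rho\in hQ^\vee$ as $s_{i_L}\cdots s_{i_1}$, with the roots $\beta_j$ of \eqref{product}. For $m\ge0$ define the ordered product
\begin{equation}\label{gammam}
\gm^{[m]}=\prod_{a=0}^{m-1}\ \prod_{j=1}^L\exp\Big(\beta_j(d+2ha\rho)\,\frac{(h+1)\ep}{hz}\,f_{i_j}\Big),
\end{equation}
and let $\tau^{[m]}$ be its tau function. Each $z^{-1}f_i$ is a real root vector and so acts locally nilpotently. Hence $\tau^{[m]}$ is a polynomial in $\ep$ and $\bt$.

\begin{thm}\label{main}
Let $\fg$ be an untwisted affine Kac--Moody algebra, and let $J=g^{-1}\gm$.
\begin{itemize}
\item[\rm(i)] For every prime $p$ there is $\vr_p>0$ with the following property. At each $p$-integral point and for $|\ep|<\vr_p$, the operator $H(J)\widetilde H(J^{-1})$ is compact, the series $\ttop$ converges, and
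\[
(\ttop)^{1/\kappa}=\det\big(\Id-H(J)\widetilde H(J^{-1})\big).
\]
If $p\nmid2h$, one can take
\[
\vr_p=\begin{cases}p^{1/(p-1)},&p\nmid h+1,\\ p^{-p/((p-1)(p-2))},&p\mid h+1,\end{cases}
\]
and this value is optimal:
\[
\limsup_{k\to\infty}|\gm_k|^{1/k}=\limsup_{k\to\infty}\|\tau_k\|_p^{1/k}=\vr_p^{-1}.
\]
\item[\rm(ii)] There is an integer $c'$ such that, for all $k$, both $\gm_k$ and $\mathrm{lcm}(1,\dots,k)^{c'}\gm_k/k!$ have entries in $R[z^{-1}]$.
\item[\rm(iii)] Let $M$ be prime to $h(h+1)$, and let $m\ge0$ satisfy $2h(h+1)m\equiv-1$ modulo $M$. Let $N$ be at least the degree of $(\gm^{[m]})^{-1}$ in $z^{-1}$. Then, in $\cS[[\ep]]$,
\[
\ttop\equiv\tau^{[m]},\qquad(\ttop)^{1/\kappa}\equiv D_N\big(g^{-1}\gm^{[m]}\big)\pmod M .
\]
\end{itemize}
\end{thm}
\begin{prf}
By \eqref{product}, $\gm^{[m]}$ is obtained from \eqref{gamma} on replacing $-\rho/(h+1)$ by $2hm\rho$. So $\gm$ corresponds to $m_*=-1/(2h(h+1))$.

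For $p\nmid h(h+1)$ we have $m_*\in\Z_p$. Proposition \ref{lipschitz} then shows that $\gm_k$ has entries in $R[z^{-1}]$, and that $\gm\equiv\gm^{[m]}$ modulo $M$. Hence $Z(J)\equiv Z(g^{-1}\gm^{[m]})$ in $\cS[[\ep]]$, and the latter is $D_N(g^{-1}\gm^{[m]})$ by Lemma \ref{finite}. The binomial coefficients $\binom\kappa j$ lie in $R$, so we may raise the congruence to the power $\kappa$. This proves (iii).

Again let $p\nmid h(h+1)$. If $p>k$, then $|\gm_k/k!|\le1$. If $p\le k$, then Theorem \ref{estimate} and \eqref{omega} give $|\gm_k/k!|\le k^{2c}\le p^{4c\lfloor\log_pk\rfloor}$. This proves (ii).

Now let $p$ be arbitrary. The entries of $\Gm_k(2hm\rho)$ have coefficients that are integer-valued polynomials in $m$ of degree at most $2k$. Expanding them in the $\binom mj$ and evaluating at $m_*$, we get $|\gm_k|\le C^k$ for some $C$. The inverse obeys the same bound, and the coefficient of $\ep^k$ in $\gm^{\pm1}$ has degree at most $2k$ in $z^{-1}$. So Lemma \ref{compact} applies. On a smaller disc $Z(J)$ is uniformly close to $1$, and its power $\kappa$ converges. This proves the first assertion of (i). The exact radii are obtained in Propositions \ref{good} and \ref{bad} below.
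\end{prf}

\begin{rmk}
The proof shows that $\gm_k/k!$ has a denominator of at most exponential size, as for the arithmetic Gevrey series of Andr\'e \cite{And}. Infinitely many $\gm_k$ are nonzero by (i), so over $\C$ the radius of convergence of $\gm$ is zero.

Modulo $p^a$, with $p\nmid h(h+1)$, Theorem \ref{estimate} shows that $\gm^{\pm1}$ has degree at most $(p-1)a+O(\log a)$ in $\ep$. By Lemma \ref{finite}, a determinant $D_N(J)$ with $N=O(a)$ therefore gives all orders of $(\ttop)^{1/\kappa}$ modulo $p^a$.
\end{rmk}

\subsection{Primes not dividing $h(h+1)$}

\begin{prp}\label{good}
For $p\nmid h(h+1)$, Theorem \ref{main}(i) holds with the optimal radius $\vr_p=\om^{-1}$.
\end{prp}
\begin{prf}
\emph{Convergence.} Let $\vr<\om^{-1}$. By Theorem \ref{estimate}, Lemma \ref{compact} applies to $\gm$ and to all the $\gm^{[m]}$ with the same constants. So the operator is compact, and $\|Z(g^{-1}\gm^{[m]})\|_\vr\le C$ uniformly in $m$ and in the $p$-integral point. The norm is multiplicative on polynomials, hence $\|\tau^{[m]}\|_\vr\le C^\kappa$. Letting $m\to m_*$ in $\Z_p$ gives $\|\tau_k\|_p\le C^\kappa\vr^{-k}$.

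\emph{The equation $\Psi'=\Ld\Psi$ near $z=0$.} Set $\ep=1$ and $\vr_0=\om^{h/(h+1)}$. The entries of $\gm_k$ are monomials in $z$ of degree $-k(h+1)/h+O(1)$. So $\gm^{\pm1}$ converges for $|z|>\vr_0$. Fix $\vr>\vr_0$ in $p^\Q$, let $|z_1|=\vr$, and put $w=z/z_1$. By \eqref{reduced}, the solution of $\Psi'=\Ld\Psi$ with $\Psi(z_1)=\Id$ is
\[
\gm(z)^{-1}\,w^{-\rho/h}\exp\Big(\frac h{h+1}\big(w^{1+1/h}-1\big)z_1\Ld(z_1)\Big)\gm(z_1).
\]
The exponents of $w$ lie in $\Z_p$, and $\Ld(z_1)=z_1^{1/h}z_1^{-\rho/h}Az_1^{\rho/h}$. Hence this solution converges on $|z-z_1|<\om\vr^{-1/h}$, with a bound independent of $z_1$. Its Taylor coefficients are polynomials in $z_1$, so by the maximum principle their bounds persist at $z_1=0$. Let $\vr$ decrease to $\vr_0$, and note that $\om\vr_0^{-1/h}=\vr_0$. We conclude that the solution $\Psi$ with $\Psi(0)=\Id$ converges for $|z|<\vr_0$. So does its inverse, as $\det\Psi=1$.

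\emph{Optimality.} Put $u(z)=\Tr(\Ld\gm^{-1}\Ld\gm)$. By \eqref{reduced}, $u=\Tr\Ld^2-\Tr(\Ld\gm'\gm^{-1})$. By \eqref{vev} and the formula for the adjoint action on the central extension,
\[
\frac{\p\ttop}{\p t_j}\Big|_{\bt=0}=-\langle0|\gm^{-1}\Ld_j\gm|0\rangle=\kappa\,[z^{-1}]\Tr(\Ld_j\gm'\gm^{-1}).
\]
Therefore
\begin{equation}\label{onepoint}
u=\Tr\Ld^2-\frac1\kappa\sum_{m\ge0}z^{-m-1}\frac{\p\ttop}{\p t_{1+hm}}\Big|_{\bt=0}.
\end{equation}
Since $[\Ld,\gm_1]=\rho/(hz)$, the coefficient of $z^{-2}$ in $u$ is $-\Tr\rho^2/(2h^2)$. In particular $u\ne0$.

Suppose that one of the two upper limits in Theorem \ref{main}(i) is less than $\om$. Then $u$ converges for $|z|>\vr_1$, with some $\vr_1<\vr_0$. For the first limit this follows from the definition of $u$. For the second it follows from \eqref{onepoint} and Cauchy's inequality. Indeed, the points with $|t_{1+hm}|\le|p|$ and all other times zero are $p$-integral, and only the term $\tau_k$ with $k(h+1)=1+hm$ contributes.

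The matrix $\mathcal N=z^{-1/h}\gm^{-1}\Ld\gm$ solves $\mathcal N'=[\Ld,\mathcal N]$. For any solution of this equation,
\[
\p_z^i\Tr(\Ld\mathcal N)=\Tr(B_i\mathcal N),\qquad B_0=\Ld,\quad B_{i+1}=B_i'+[B_i,\Ld].
\]
The first linear relation among the $B_i$ over $\Q(z)$ gives a scalar differential equation, of order $e$ say, satisfied by $z^{-1/h}u$. The matrices $B_0,\dots,B_{e-1}$ are independent. So among the solutions $\Tr(\Ld\Psi X\Psi^{-1})$, with $X$ constant, there are $e$ with nonzero Wronskian. On the annulus $\vr_1<|z|<\vr_0$, the function $z^{-1/h}u$ must be a constant linear combination of them. This is impossible, because they are power series in $z$, while $z^{-1/h}u$ is nonzero and has only non-integer exponents.
\end{prf}

\subsection{Odd primes dividing $h+1$}

Put $q=h+1$, and let $p$ be an odd prime factor of $q$. Let $\og_j$ be the $\eta^j$-eigenspace of $\sigma$, and let $\ft=\ker\ad A$, a Cartan subalgebra. We write $(X|Y)=\kappa\Tr(XY)$. Denote by $\mathring W$ the finite Weyl group and by $P^\vee$ the coweight lattice. The index $\Delta_0$ of $Q^\vee$ in $P^\vee$ is prime to $p$. The following fact is known (cf. \cite{Ha}).

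\begin{lem}\label{orbit}
If $b$ is an integer prime to $q$, then $b\rho\in\mathring W\rho+qP^\vee$.
\end{lem}
\begin{prf}
The heights of the roots are nonzero and less than $q$ in absolute value, so no root takes a value in $q\Z$ on $b\rho$. Hence $b\rho$ is conjugate under $\mathring W\ltimes qQ^\vee$ to a coweight in the interior of the $q$-dilated fundamental alcove. The affine coordinates $y_i\ge1$ of this coweight satisfy $\sum k_iy_i=h+1$. So one of them, at a vertex with $k_i=1$, equals $2$, and the others equal $1$. The stabilizer of the alcove in $\mathring W\ltimes qP^\vee$ permutes these vertices transitively, and the vertex $0$ gives $\rho$.
\end{prf}

\begin{prp}\label{bad}
For odd $p\mid h+1$, Theorem \ref{main}(i) holds with the optimal radius $\vr_p=p^{-\varsigma}$, where $\varsigma=p/((p-1)(p-2))$.
\end{prp}
\begin{prf}
Set $z=1$ and $x=\ep/h$. A term $Xx^k$ with $X\in\og_{-k}$ then stands for $x^k$ times the loop of degree $-kq$ with value $X$. Equation \eqref{zeta}, with $\zeta=1/(qx)$, becomes
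\begin{equation}\label{xeq}
\gm^{-1}(q\,x\p_x+A/x)\gm=q\,x\p_x+A/x+\rho .
\end{equation}

\emph{Step 1: an integral diagonalization.} By Lemma \ref{units}, the Chevalley lattice over $\Z_{(p)}$ is the direct sum of the kernel and the image of $\ad A$, and $\ad A$ is invertible on the image. Let $\hbar$ and the coordinates $\al_i(y)$ of $y\in\fh$ be indeterminates. There is a series $U=\Id+O(x)$ with coefficients in $\Z_{(p)}[\hbar,y]$ such that
\[
U(\hbar\,x\p_x+A/x+y)U^{-1}=\hbar\,x\p_x+A/x+\sum_{k\ge1}\Omega_k(\hbar,y)x^k,\qquad\Omega_k\in\ft\cap\og_{-k}.
\]
Indeed, the image part of the coefficient of $x^{k-1}$ is $[A,X]$ with $X\in\og_{-k}$ integral. We remove it by conjugating with a series $\Id+x^kX+\cdots$, formed as a product of the integral factors $\exp(cx^kE_\al)$ and $(1+cx^k)^{H_i}$. There is no term with $k=0$, since $y$ lies in the image. The $\Omega_k$ have coefficients in $\Z_{(p)}$.

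Now specialize to $\hbar=q$ and $y=\rho$. By uniqueness in \eqref{xeq},
\begin{equation}\label{factor}
\gm=e^YU,\qquad Y=\sum_{k\ge1}Y_kx^k,\qquad Y_k=\frac{\Omega_k(q,\rho)}{kq}.
\end{equation}

\emph{Step 2: bounds on $Y_k$.} The series $A+\sum\Omega_k(0,y)x^{k+1}$ is the only element of $A+x\ft[[x]]$ conjugate to $A+xy$, because $A$ is regular. The $\mathfrak{sl}_2$ computation behind \eqref{backlund} shows that $A+xy$ is conjugate to $A+xs_iy$ for $i\ge1$. Hence $\Omega_k(0,y)$ is $\mathring W$-invariant and homogeneous of degree $k+1$. By Lemma \ref{orbit},
\[
(b^{k+1}-1)\,\Omega_k(0,\rho)\equiv0\pmod q
\]
for all $b$ prime to $q$. Also $\Omega_k(q,\rho)\equiv\Omega_k(0,\rho)$ modulo $q$. Taking for $b$ a primitive root modulo $p^2$, we get
\begin{equation}\label{staudt}
v(Y_k)\ge\begin{cases}-v(k),&p-1\nmid k+1,\\-1-v(k(k+1)),&p-1\mid k+1.\end{cases}
\end{equation}
We claim that
\begin{equation}\label{dominant}
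v(Y_k)+k\varsigma\ge\frac1{p-1},\quad\text{with strict inequality for }k\ne p-2 .
\end{equation}
In the first case of \eqref{staudt}, use $k\varsigma>k/(p-1)\ge v(k)+1/(p-1)$. In the second, write $k=m(p-1)-1$. Then $v(k(k+1))\le m-1$, while $k\varsigma=\frac p{p-1}+(m-1)\frac p{p-2}$. This proves \eqref{dominant}. Its left side also tends to infinity with $k$.

\emph{Step 3: the term $k=p-2$.} Compare the coefficients of $x^{p-1}$ in the trace of $(\ad\,\cdot\,)^{p-1}$ on the conjugate elements $A+x\rho$ and $A+\sum\Omega_k(0,\rho)x^{k+1}$. The $\Omega_k(0,\rho)$ with $k<p-2$ vanish modulo $q$, so
\[
(p-1)\sum_\beta\beta(A)^{p-2}\,\beta\big(\Omega_{p-2}(0,\rho)\big)\equiv\sum_\al\al(\rho)^{p-1}\pmod{q\cO_p}.
\]
Here $\beta$ runs over the roots of $\ft$ and $\al$ over those of $\fh$. The number of roots of height $j\ge1$ is the number of exponents that are at least $j$ \cite{Kos}, and the exponents are symmetric under $m\mapsto h-m$. So each nonzero class modulo $q$ is the height of exactly $\ell$ roots. The right side is therefore congruent to $\ell\sum_{j=1}^hj^{p-1}\equiv-\ell q/p$.

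Moreover $p\nmid\ell$. In the classical types $q$ is $\ell+2$ or $2\ell\pm1$, and in the exceptional types $q$ is a prime larger than $\ell$. Together with \eqref{staudt}, this gives a root $\beta$ with $v(\beta(Y_{p-2}))=-1$. By \eqref{dominant}, $e^{\beta(Y)}$ is the product of $\exp(\beta(Y_{p-2})x^{p-2})$ and a unit on the closed disc $|x|\le\vr_p$. So its radius of convergence is exactly $\vr_p$.

\emph{Step 4: the kernel.} By \eqref{dominant}, the series $e^{\pm Y}$ converge for $|x|<\vr_p$. The integral series $U^{\pm1}$ converge for $|x|<1$. Hence Lemma \ref{compact} applies for every $\vr<\vr_p$. If $\gm$ converged on a larger disc, so would the eigenvalue $e^{\beta(Y)}$ of $\mathrm{Ad}(\gm U^{-1})$, which is false.

\emph{Step 5: the tau function.} Let $\xi_j$ be the value at $z=1$ of the component of degree $j$ of $\log g$. The Heisenberg commutation relations and \eqref{factor} give
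\begin{equation}\label{taufactor}
\ttop=\exp\Big(-\sum_k\frac{kq}h\,(\xi_{kq}|Y_k)\,x^k\Big)\,Z(g^{-1}U)^\kappa .
\end{equation}
At a $p$-integral point the last factor is a unit of $\cO_p[[x]]$. Each $j\xi_j$ is integral, being a component of $[d,g]g^{-1}$. So by \eqref{dominant} the series $\ttop$ converges, and is bounded by $1$, on $|x|<\vr_p$.

It remains to find one $p$-integral point where the radius is exactly $\vr_p$. By Lemma \ref{units}, the reduction of $A$ modulo $p$ is regular semisimple. By Hensel's lemma, $A$ is then conjugate into $\fh$ under the $\cO_p$-points of the Chevalley group. So the coroots of $\ft$ are cocharacters defined over $\cO_p$, and
\[
g=\prod_{i\bmod h}(1-\eta^{-i}\zeta)^{\sigma^i\beta^\vee}
\]
has integral coefficients. Here $X\zeta^j$ stands for the loop of degree $j$ with value $X$. For this $g$, the element $-j\xi_j/h$ is the component of $\beta^\vee$ in $\og_j$. The first factor in \eqref{taufactor} is therefore $e^{(\beta^\vee|Y)}$. Finally $(\beta^\vee|Y)$ is $\beta(Y)$ times $1$, $2$ or $3$, and the value $3$ occurs only in type $G_2$, where $p=7$. By Step 3 the radius is exactly $\vr_p$.
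\end{prf}

This completes the proof of Theorem \ref{main}.

\subsection{Twisted algebras and similarity solutions}\label{twisted}

Let $\fg$ now be any affine algebra. A twisted hierarchy has no string equation, and its place is taken by the similarity equations of \cite{LWZ}. For $b\ge0$ and $\chi\in\fh$, put $j_0=1+rhb$ and
\[
\gm_{b,\chi}=\sum_{k\ge0}\ep^kz^{-rbk}\,\Gm_k(\chi),\qquad\tau_{b,\chi}=\langle0|g^{-1}\gm_{b,\chi}|0\rangle .
\]
By \eqref{Gamma}, this loop conjugates $d/j_0-\ep^{-1}\Ld_{j_0}$ into $d/j_0+\chi-\ep^{-1}\Ld_{j_0}$, up to a central term. The vector $|0\rangle$ is an eigenvector of the latter operator. Hence
\[
\Big(\sum_jj\,t_j\frac{\p}{\p t_j}-\frac{j_0}{\ep}\frac{\p}{\p t_{j_0}}\Big)\tau_{b,\chi}=\mathrm{const}\cdot\tau_{b,\chi}.
\]
For $b=0$ these solutions are of Br\'ezin--Gross--Witten type. For $r=b=1$ and $\chi=-\rho/(h+1)$ we recover $\ttop$, with $\ep$ rescaled.

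\begin{thm}\label{general}
Let $\fg$ be any affine Kac--Moody algebra. Let $p$ divide neither $rh$ nor $1/\kappa$, and let $\chi\in Q_p^\vee$. At every $p$-integral point the following hold.
\begin{itemize}
\item[\rm(i)] The series $\tau_{b,\chi}$ converges for $|\ep|<p^{1/(p-1)}$. There $\tau_{b,\chi}^{1/\kappa}$ equals $\det(\Id-K)$ for the compact operator $K=H(J)\widetilde H(J^{-1})$, where $J=g^{-1}\gm_{b,\chi}$.
\item[\rm(ii)] Let $\chi'\in rhQ^\vee$ be congruent to $\chi$ modulo $p^a$. Then $\tau_{b,\chi}\equiv\tau_{b,\chi'}$ modulo $p^a$ in $\cO_p[[\ep]]$. The function $\tau_{b,\chi'}$ is a polynomial, and $\tau_{b,\chi'}^{1/\kappa}=D_N(g^{-1}\gm_{b,\chi'})$ for large $N$.
\end{itemize}
\end{thm}
\begin{prf}
By \eqref{product}, $\gm_{b,\chi'}$ is a finite product of exponentials of the real root vectors $z^{-rb}f_i$. So $\tau_{b,\chi'}$ is a polynomial, and (ii) follows from \eqref{vev}, Proposition \ref{lipschitz} and Lemma \ref{finite}. By Theorem \ref{estimate}, Lemma \ref{compact} applies uniformly in $\chi$ for every $\vr<\om^{-1}$. As in the first paragraph of the proof of Proposition \ref{good}, it bounds the polynomials $\tau_{b,\chi'}$ uniformly. Letting $\chi'\to\chi$ gives (i).
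\end{prf}

\section{Examples}

\subsection{The $A_1$ case}

Here $h=2$, $f_1=e_{1,2}$ and $f_0=z^{-1}e_{2,1}$. The translation by $4\rho$ is $s_0s_1$, so \eqref{gammam} reads
\[
\gm^{[m]}=e^{\nu f_1}\,e^{3\nu f_0}\,e^{5\nu f_1}\cdots e^{(4m-1)\nu f_0},\qquad\nu=\frac{3\ep}{2z}.
\]
Its first coefficient is $\frac3{2z}\big((2m^2-m)f_1+(2m^2+m)f_0\big)$. At $m_*=-1/12$ this becomes $\frac7{48}z^{-1}e_{1,2}-\frac5{48}z^{-2}e_{2,1}$, in agreement with \cite[\S5.1]{CW}.

For $M=13$ we can take $m=1$, and Theorem \ref{main} gives
\[
\gm\equiv\begin{pmatrix}1+10\,\ep^2z^{-3}&8\,\ep z^{-1}\\11\,\ep z^{-2}&1\end{pmatrix}\pmod{13}.
\]
For instance, the coefficients $7/48$, $-5/48$, $385/4608$ and $-455/4608$ listed in \cite{CW} reduce to $8$, $11$, $10$ and $0$. Thus, modulo $13$, the whole Witten--Kontsevich tau function is the Toeplitz determinant $D_3(g^{-1}\gm^{[1]})$.

\subsection{The exceptional types}

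In these types $h+1$ is a prime. Theorem \ref{main} gives the following radii.
\[
\begin{array}{c|c|c|c}
\text{type}&p=h+1&\vr_p&\text{primes with }\vr_p\text{ undetermined}\\ \hline
G_2&7&7^{-7/30}&2,\,3\\
F_4,\ E_6&13&13^{-13/132}&2,\,3\\
E_7&19&19^{-19/306}&2,\,3\\
E_8&31&31^{-31/870}&2,\,3,\,5
\end{array}
\]
At every other prime the radius is $p^{1/(p-1)}$. The product \eqref{gammam} with $m=1$ gives $\ttop$ to all orders modulo $2h(h+1)+1$, which is $1861$ for $E_8$.

\end{document}
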